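# A short proof of the hierarchy of grid intersection graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaplick, Felsner, Hoffmann and Wiechert determined the containments among thirteen classes of bipartite graphs defined by axis-parallel segments and by order dimension, leaving one case open. We give a short proof of their theorem whose only outside ingredient is Ramsey's theorem. One lemma, with a consequence for stabbed representations, gives six of the separations. It also settles the open case: there is a grid intersection graph of dimension three that is not stabbable.

## 1. The theorem

A *grid intersection graph* is the intersection graph of finitely many horizontal and vertical segments, parallel segments being disjoint. Their class is called GIG. It has the following subclasses.

- **Unit:** all segments have the same length.
- **Stab:** one line meets all segments.
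- **SegRay:** the vertical segments are replaced by downward rays.
- **$k$-DORG**, for $k=2,3,4$: all segments are replaced by rays in $k$ of the four axis directions. For $k=2$ the directions are perpendicular.
- **Stick:** the left ends of horizontal segments and the top ends of vertical segments lie on the line $y=x$.

A *hook* consists of a segment going right and a segment going down from one point of the line $y=x$. **Hook** is the class of bipartite intersection graphs of hooks.

Write $u\sim v$ for adjacency. A bipartite graph with sides $A,B$ has *dimension at most $d$* if there is a map $F:A\cup B\to\mathbb R^d$ such that, for $u\ne v$,

$$F(u)\le F(v)\text{ coordinatewise}\iff u\in A,\ v\in B,\ u\sim v.$$

Call this class $\mathrm{Dim}_d$, and put $\mathrm{GIG}_3=\mathrm{GIG}\cap\mathrm{Dim}_3$. Negating $F$ exchanges the roles of the sides.

**Theorem.** *The containments among the thirteen classes below are exactly those generated by*

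$$
\begin{gathered}
\mathrm{Dim}_2\subseteq\text{2-DORG}\subseteq\text{3-DORG}\subseteq\text{4-DORG}\subseteq\mathrm{Unit},\\
\text{2-DORG}\subseteq\mathrm{Stick}\subseteq\mathrm{Hook},\\
\text{3-DORG}\cup\mathrm{Hook}\subseteq\mathrm{SegRay}\cap\mathrm{Stab}\cap\mathrm{GIG}_3,\\
\mathrm{Unit}\cup\mathrm{SegRay}\cup\mathrm{Stab}\cup\mathrm{GIG}_3\subseteq\mathrm{GIG}\subseteq\mathrm{Dim}_4,\\
\mathrm{GIG}_3\subseteq\mathrm{Dim}_3\subseteq\mathrm{Dim}_4.
\end{gathered}
$$

*Moreover, $\mathrm{Unit}\cap\mathrm{SegRay}\cap\mathrm{Dim}_3\not\subseteq\mathrm{Stab}$.*

### Previous work

Apart from its last sentence and the consequence $\mathrm{GIG}_3\not\subseteq\mathrm{Stab}$, this is the main result of Chaplick, Felsner, Hoffmann and Wiechert [1, Figure 1]. They left that case open. The bound $\mathrm{GIG}\subseteq\mathrm{Dim}_4$ is due to Felsner [5], and the corresponding bound for interval dimension is in [3]. Several relations involving ray graphs come from Shrestha, Tayu and Ueno [11]. Rusu [10] later gave further examples and obstructions for Stick graphs, and her diagram retains the open question. I know of no other proof of the whole hierarchy.

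Most of the work in [1] lies in the non-containments (I refer to the arXiv version). These use separate geometric case analyses, a topological argument, Schnyder's theorem, visibility representations, and the four-dimensional outerplanar maps of Felsner and Nilsson [7]. The proof of $\mathrm{SegRay}\not\subseteq\mathrm{Stab}$ is a construction in several stages, and the proof of $\text{4-DORG}\not\subseteq\mathrm{Stab}$ is a sketch.

### What is new

- Sections 4 and 5 obtain six separations by one method. They include both non-stabbability results and the open case.
- A pigeonhole count replaces the theorem of Felsner and Nilsson. No planarity or topology is used anywhere.
- One direct construction gives both $\mathrm{Hook}\subseteq\mathrm{SegRay}$ and $\mathrm{Hook}\subseteq\mathrm{Dim}_3$.

The price is that the examples from Ramsey's theorem are large. The auxiliary results of [1] on incidence posets are neither needed nor reproved.

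The other containment proofs are essentially those of [1, 5, 11], written in coordinates. Example 7 is from [1], and Example 10 is modelled on their ring of hexagons. Describing hooks by points and intervals is standard [2]. Making a representation homogeneous by Ramsey's theorem is also a well-known idea; see [4, 6, 8].

## 2. Models

A *model* of a graph consists of a bipartition $A,B$ and, for each vertex $v$, a point $p(v)\in\mathbb R$ and a nonempty closed interval $I(v)=[l(v),r(v)]$, possibly unbounded. Say that $u$ *covers* $v$ if $p(v)\in I(u)$. We require that vertices on opposite sides are adjacent exactly when they cover each other.

Equivalently, for $u,v$ on opposite sides, $u\sim v$ if and only if $f(u)\le g(v)$ for each of the four *tests*

$$(f,g)=(l,p),\quad(-r,-p),\quad(p,r),\quad(-p,-l).\tag{1}$$

This is the intersection rule for the segments $I(a)\times\{p(a)\}$ and $\{p(b)\}\times I(b)$, where $a\in A$ and $b\in B$. Mutual covering is also the intersection rule for hooks with bend $(p,p)$ and tips $(r,p)$ and $(p,l)$. The classes therefore correspond to the following kinds of model.

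| Class | Condition on the model |
|---|---|
| GIG | none |
| Unit | all intervals have the same finite length |
| SegRay | $l=-\infty$ on $B$ |
| 4-DORG | all intervals are half-lines |
| 3-DORG | all intervals are half-lines, and $l=-\infty$ on $B$ |
| 2-DORG | all intervals are half-lines with $l=-\infty$ |
| Stab | $l\le p\le r$ |
| Hook | $l\le p\le r$, and no two vertices on one side cover each other |
| Stick | $l=p$ on $A$ and $r=p$ on $B$ |

Three remarks complete this dictionary.

1. Unbounded intervals can be cut off far away. Half-lines can be cut to a common length.
2. We can make $p$ injective, so that parallel segments are disjoint. Enlarge every interval by a small $\varepsilon$ at both ends, then move the points by less than $\varepsilon$. No covering relation changes. For Stick, move the points of $A$ left and those of $B$ right, then cut the intervals back at $p$.
3. A stabbing line that is not axis-parallel becomes $y=x$ after an affine change of the $y$-coordinate. An axis-parallel stabbing line forces a forest of stars. This has a Stab model with $I=\{p\}$ and one value of $p$ for each star.

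## 3. The containments

The definitions, the table and the first remark give all the containments except those proved in this section.

**$\mathrm{Dim}_2\subseteq\text{2-DORG}$.** Put $(p,r)=(F_1,-F_2)$ on $A$ and $(p,r)=(-F_2,F_1)$ on $B$.

**$\text{3-DORG}\subseteq\mathrm{Stab}$ and $\text{2-DORG}\subseteq\mathrm{Stick}$.** Take a 3-DORG model. Choose $K$ so that $(-K,K)$ contains every $p(b)$ and the finite end of every $I(a)$. Add one constant to all $p(a)$ and $r(b)$ to make them exceed $K$. Replace each $I(b)$ by $[-r(b),r(b)]$, and negate $p(a)$ whenever $l(a)=-\infty$. Adjacency is unchanged, and now $l\le p\le r$.

If we started with a 2-DORG model, then now $p(a)<p(b)$ for all $a,b$. So we may cut the intervals to get $l=p$ on $A$ and $r=p$ on $B$.

For the dimension bounds it is convenient to dispose of ties once.

**Lemma 1.** *Let $F:A\cup B\to\mathbb R^d$ be injective on each side, with $a\sim b\iff F(a)\le F(b)$ for $a\in A$, $b\in B$. Suppose that $F(u)<F(v)$ in every coordinate occurs only when $u\in A$ and $v\in B$. Then the dimension is at most $d$.*

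*Proof.* Let $\sigma(v)$ be the sum of the coordinates of $F(v)$. Subtract $\varepsilon^2\sigma(v)$ from every coordinate of $F(v)$, and also add $\varepsilon$ if $v\in B$. For small $\varepsilon>0$, all strict inequalities between coordinates survive, as do all relations $F(a)\le F(b)$.

Any other relation $F(u)\le F(v)$ with $u\ne v$ has a tied coordinate. Either $u\in B$ and $v\in A$, or both are on one side and $\sigma(u)<\sigma(v)$. In both cases that coordinate becomes larger for $u$, which destroys the relation. ∎

**Lemma 2.** *$\mathrm{GIG}\subseteq\mathrm{Dim}_4$. A graph is in $\mathrm{Dim}_3$ if it has a SegRay model, with $p$ injective on each side and bounded intervals on $A$, in which no $a,a'\in A$ satisfy*

$$l(a)<l(a'),\qquad r(a')<r(a),\qquad p(a)<p(a').$$

*Proof.* Take $p$ injective and the intervals bounded. Use the tests as coordinates:

$$F=(l,-r,p,-p)\text{ on }A,\qquad F=(p,-p,r,-l)\text{ on }B.$$

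The entries $p,-p$ prevent strict domination within a side. Strict domination of $b$ by $a$ would give $r(a)<p(b)<l(a)$. So Lemma 1 applies.

In a SegRay model the fourth test always holds, so we drop the fourth coordinate. Strict domination within $A$ is then excluded by the hypothesis. ∎

In particular, a SegRay model whose intervals on $A$ have a common finite length gives dimension at most three. Hence $\text{3-DORG}\subseteq\mathrm{GIG}_3$.

**$\mathrm{Hook}\subseteq\mathrm{SegRay}\cap\mathrm{GIG}_3$.** Take a Hook model with $p$ injective. Shrink each $I(v)$ to the smallest interval containing the points of $v$ and its neighbours.

Every nonempty subset of $A$ has a member that covers no other member. Indeed, list the subset by increasing $p$ and take the first vertex that does not cover its successor, or the last vertex if there is none. Its predecessor, if any, covers it and so is not covered by it. Removing such vertices one at a time gives a numbering $h:A\to\{1,2,\dots\}$ with

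$$a\text{ covers }a'\ne a\implies h(a')<h(a).\tag{2}$$

Next, suppose that $a\in A$ covers a non-neighbour $b\in B$. Then $p(b)$ lies between $p(a)$ and $p(b')$ for some neighbour $b'$ of $a$. Both $a$ and $b'$ cover $b$, so $b$ covers neither. Thus $I(b)\subseteq I(a)$, and $a$ covers every neighbour of $b$.

Let $h(b)$ be the largest value of $h$ on the neighbours of $b$, or $0$ if there are none. By (2) and the last paragraph,

$$a\sim b\iff p(b)\in I(a)\ \text{ and }\ h(a)\le h(b).$$

Replacing $p(a)$ by $h(a)$ and $I(b)$ by $(-\infty,h(b)]$ thus gives a SegRay model. Lemma 2 applies to it, because $I(a')\subseteq I(a)$ with $a'\ne a$ implies $h(a')<h(a)$ by (2).

## 4. The Ramsey argument

We define graphs by inequalities, and show that every model must reproduce those inequalities on a suitable subgraph.

### Templates

Let $\Delta_n=\{(x,y)\in\mathbb Z^2:1\le x<y\le n\}$. The four *directions* are the functions

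$$\mathsf E=x,\qquad\mathsf W=-x,\qquad\mathsf N=y,\qquad\mathsf S=-y.$$

A *template* defines a graph $T_n$ for every $n$. Its vertex set is a disjoint union of a fixed number of *blocks*, each a copy of $\Delta_n$. Some pairs of blocks $X,Y$ are linked by a list of *conditions* $s(u)\le t(v)$, where $s,t$ are both in $\{x,y\}$ or both in $\{-x,-y\}$. Then $u\in X$ and $v\in Y$ are adjacent when all these conditions hold. There are no other edges.

A *witness* for a condition is an edge $uv$ of its link with four distinct coordinates, such that the two compared coordinates are consecutive among the four. Exchanging these two coordinates produces a non-edge. All conditions in our templates will have witnesses.

A model of $T_n$ is *homogeneous* if:

- each block lies on one side; and
- the result of comparing any of $l(u),p(u),r(u)$ with any of $l(v),p(v),r(v)$ depends only on the blocks of $u,v$ and the order type, including ties, of $(x(u),y(u),x(v),y(v))$.

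Ramsey's theorem [9] states that, given $k,c,m$, if $n$ is large enough then every $c$-colouring of the $k$-subsets of $[n]=\{1,\dots,n\}$ is constant on the $k$-subsets of some $m$-set.

**Lemma 3.** *If every $T_n$ has a model of one of the kinds in the table, then $T_9$ has a homogeneous model of that kind.*

*Proof.* For $k=2,3,4$, colour each $k$-subset of $[n]$ as follows. Take the vertices whose coordinates lie in it, and name them by their blocks and the ranks of their coordinates. Record their sides and all comparisons among their values of $l,p,r$. The number of colours is bounded independently of $n$. Three applications of Ramsey's theorem give a 9-set on which all three colourings are constant. Restrict the model to this set and renumber. ∎

For the rest of the section, fix a homogeneous model of $T_9$.

### The key lemma

Call two vertices *close* if both their $x$-coordinates are smaller than both their $y$-coordinates. A function $f$ *has direction $s$ on the block $X$*, written $f_X=s$, if

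$$s(u)<s(u')\implies f(u)<f(u')\qquad\text{for all close }u,u'\in X.$$

A function has at most one direction on $X$, since any two directions order some pair in $\{1,2\}\times\{3,4\}$ oppositely. Also $(-f)_X=-f_X$.

**Lemma 4.** *Let a condition $s(u)\le t(v)$ between $X$ and $Y$ have a witness. Let $(f,g)$ be a test that fails on the non-edge obtained from the witness. Then $f_X=s$ and $g_Y=t$.*

Such a test exists, since $X$ and $Y$ lie on opposite sides. We say that it *serves* the condition.

*Proof.* Split $[9]$ into three consecutive triples. Following the order in the witness, assign one triple to the two compared coordinates, one to the other coordinate of $u$, and one to the other coordinate of $v$. Consider only vertices whose coordinates lie in the assigned triples.

A pair with $s(u)<t(v)$ has the order type of the witness, so $f(u)\le g(v)$. A pair with $s(u)>t(v)$ has the order type of the non-edge, so $f(u)>g(v)$. Hence

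$$
\begin{aligned}
s(u)<t(v)<s(u')&\implies f(u)\le g(v)<f(u'),\\
t(v)<s(u)<t(v')&\implies g(v)<f(u)\le g(v').
\end{aligned}
$$

The uncompared coordinates of $u,u'$ are free within their triple. So the first line covers every order type of a close pair with $s(u)<s(u')$, and homogeneity gives $f_X=s$. In the same way the second line gives $g_Y=t$. ∎

### Corners

For perpendicular directions $s,t$, the *corner* $X\xrightarrow{s,t}Y$ is the link with conditions $s(u)\le s(v)$ and $t(u)\le t(v)$. For example, $X\xrightarrow{\mathsf{NE}}Y$ joins $u$ to all $v$ weakly north-east of it. The same link can be written $Y\xrightarrow{\mathsf{SW}}X$.

Any close edge with four distinct coordinates is a witness for both conditions, and we always use such a witness. So both serving tests fail on close pairs.

The first two tests in (1) have $g=\pm p$, and the last two have $f=\pm p$. Since $s$ and $t$ are perpendicular, Lemma 4 gives:

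> **(C)** One condition of a corner is served by $(l,p)$ or $(-r,-p)$, and the other by $(p,r)$ or $(-p,-l)$. In particular, $p_X$ and $p_Y$ exist and are perpendicular.

Write $X\prec Y$ if $p(u)<p(v)$ for all close $u\in X$ and $v\in Y$.

**Lemma 5.** *Suppose that $l\le p\le r$, and that there are corners $X\xrightarrow{s,t}Y$ and $X\xrightarrow{s,-t}Y'$. Then $Y\prec X\prec Y'$ or $Y'\prec X\prec Y$, and $p_X=\pm t$.*

*Proof.* First consider the corner from $X$ to $Y$ alone. Write $z_X,z_Y$ for the copies of a point $z\in\Delta_9$ in these blocks. By homogeneity, the comparison of $p(z_X)$ with $p(z_Y)$ does not depend on $z$. Suppose that $p(z_X)\ge p(z_Y)$.

Every order type of a close pair $u\in X$, $v\in Y$ occurs within $\{2,3\}\times\{6,7\}$. As $p_X$ and $p_Y$ are perpendicular, some $z\in\{1,4\}\times\{5,8\}$ is strictly behind this square in direction $p_X$ and strictly ahead of it in direction $p_Y$. Then

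$$p(u)>p(z_X)\ge p(z_Y)>p(v),$$

so $Y\prec X$. If instead $p(z_X)<p(z_Y)$, the symmetric argument gives $X\prec Y$.

If $Y\prec X$, the tests $(-r,-p)$ and $(-p,-l)$ hold on all close pairs, because $l\le p\le r$. The other two tests must then serve the corner. If $X\prec Y$, the two pairs of tests exchange roles. Thus

$$Y\prec X\implies\{s,t\}=\{l_X,p_X\},\qquad X\prec Y\implies\{s,t\}=\{-r_X,-p_X\}.$$

The same holds for $Y'$ with the set $\{s,-t\}$. Since $\{s,t\}\ne\{s,-t\}$, the blocks $Y$ and $Y'$ fall under different cases. So one of these sets contains $p_X$ and the other contains $-p_X$, which forces $p_X=\pm t$. ∎

## 5. Six separations by templates

In each example, every $T_n$ lies in the first class. By Lemma 3, it suffices to rule out a homogeneous model of $T_9$ of the second kind. Put $M=2n+1$. Blocks named $X,X'$ form one side and contain $u$, while blocks named $Y,Y'$ form the other side and contain $v$.

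### Example 1: 4-DORG ⊄ Stab

Take blocks $L,R,U,D$ of rays that start at the points of $\Delta_n$ and point left, right, up and down. Join perpendicular rays that meet. The links are

$$R\xrightarrow{\mathsf{SE}}U,\qquad R\xrightarrow{\mathsf{NE}}D,\qquad L\xrightarrow{\mathsf{NW}}D,\qquad L\xrightarrow{\mathsf{SW}}U.$$

In a homogeneous Stab model, Lemma 5 puts every block between its two neighbours. Then none of the four copies of a point $z$ can have the largest value of $p$ among them, which is absurd.

### Example 2: 3-DORG ⊄ Hook

Delete $D$ from Example 1. In a homogeneous Hook model, Lemma 5 puts $U$ between $L$ and $R$. The vertices $(1,2)$ and $(1,3)$ of $U$ are both adjacent and close to the copies of $(1,3)$ in $L$ and $R$. Their points lie between the points of these two common neighbours, so they cover each other. A Hook model forbids this.

### Example 3: Unit ∩ SegRay ∩ Dim₃ ⊄ Stab

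Take the links

$$X\xrightarrow{\mathsf{NE}}Y,\qquad X\xrightarrow{\mathsf{NW}}Y',\qquad X'\xrightarrow{\mathsf{NW}}Y.$$

Here is a Unit model.

| | $X$ | $X'$ | $Y$ | $Y'$ |
|---|---|---|---|---|
| $p$ | $y$ | $y$ | $x$ | $x+n$ |
| $I$ | $[x,x+n]$ | $[x-n,x]$ | $[y-n,y]$ | $[y-n,y]$ |

Replacing $[y-n,y]$ by $(-\infty,y]$ gives a SegRay model with equal lengths on $A=X\cup X'$. By Lemma 2, the dimension is at most three.

In a homogeneous Stab model, Lemma 5 at $X$ gives $p_X=\pm x$. Seen from $Y$, the two corners are $\mathsf{SW}$ and $\mathsf{SE}$, so Lemma 5 also gives $p_Y=\pm x$. This contradicts (C), and settles the open case of [1].

### Example 4: GIG₃ ⊄ SegRay

Take the links

$$X\xrightarrow{\mathsf{NE}}Y,\qquad X\xrightarrow{\mathsf{NW}}Y',\qquad X'\xrightarrow{\mathsf{SE}}Y.$$

The following model and the following map $F$ both give exactly these links.

| | $X$ | $X'$ | $Y$ | $Y'$ |
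|---|---|---|---|---|
| $p$ | $x$ | $-x$ | $y$ | $M-y$ |
| $I$ | $[y,M-y]$ | $[0,y]$ | $[-x,x]$ | $[x,M]$ |
| $F$ | $(x,y,-x)$ | $(x,0,M-y)$ | $(x,y,M-y)$ | $(M,y,-x)$ |

Lemma 1 applies. Within each block, one coordinate or a sum of two coordinates is constant. The blocks $X,X'$ are incomparable by coordinates 2 and 3, and $Y,Y'$ by coordinates 1 and 3. Each of $Y,Y'$ exceeds each of $X,X'$ in some coordinate. So $T_n\in\mathrm{GIG}_3$.

Now take a homogeneous SegRay model. If $l=-\infty$ on $X\cup X'$, the test $(l,p)$ never fails. By (C), the test $(f,g)=(-r,-p)$ then serves a condition of every corner. If $l=-\infty$ on $Y\cup Y'$, the same holds for $(f,g)=(p,r)$. In either case

$$f_X\in\{\mathsf N,\mathsf E\}\cap\{\mathsf N,\mathsf W\},\qquad g_Y\in\{\mathsf N,\mathsf E\}\cap\{\mathsf S,\mathsf E\}.$$

So $f_X=\mathsf N$ and $g_Y=\mathsf E$. But the corner from $X$ to $Y$ gives $f_X=g_Y$.

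### Example 5: Dim₃ ⊄ GIG

Take the links

$$
\begin{aligned}
X,Y&:\quad x(u)\le x(v),\\
X,Y'&:\quad x(v)\le y(u)\le y(v),\\
X',Y&:\quad x(u)\le y(v)\le y(u).
\end{aligned}
$$

The points $(1,3)$ and $(2,4)$, in the appropriate order, witness every condition. These links are given by the following map.

| | $X$ | $X'$ | $Y$ | $Y'$ |
|---|---|---|---|---|
| $F$ | $(x,y,-y)$ | $(0,M+x,M-y)$ | $(x,M+y,M-y)$ | $(M,y,-x)$ |

Lemma 1 applies as in Example 4, now using coordinates 1 and 2 for both pairs $X,X'$ and $Y,Y'$.

Every test has $\pm p$ as an entry. So in a homogeneous model, by Lemma 4, each condition makes $p$ have the axis of the compared coordinate on at least one of its two blocks. The two conditions between $X$ and $Y'$ use different axes of $Y'$, and both use $y$ on $X$. Hence $p_X=\pm y$. In the same way $p_Y=\pm y$. But the link between $X$ and $Y$ requires $p_X=\pm x$ or $p_Y=\pm x$.

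### Example 6: Stick ⊄ Unit

Link two blocks $X,Y$ by

$$x(v)\le x(u)\le y(v)\le y(u).$$

A Stick model has $I=[x,y]$ everywhere, with $p=x$ on $X$ and $p=y$ on $Y$. The edge $u=(2,4)$, $v=(1,3)$ witnesses all three conditions. They use three different pairs of axes on $(X,Y)$, namely $(x,x)$, $(x,y)$ and $(y,y)$.

In a homogeneous Unit model, $r-l$ is constant, so a direction of $l$ on a block is also one of $r$, and conversely. By Lemma 4, the first two tests in (1) can together serve only one pair of axes. The same holds for the last two. They cannot serve three pairs.

## 6. Four elementary examples

### Example 7: a graph in 4-DORG ∩ Stab outside SegRay and Dim₃

On each side take four vertices, with $(p,I)$ equal to

$$(0,(-\infty,0]),\qquad(0,[0,\infty)),\qquad(1,[-1,\infty)),\qquad(-1,[-1,\infty)).$$

This is both a 4-DORG model and a Stab model. Its graph is $K_{4,4}$ minus a perfect matching. Label the missing edges $a_ib_i$.

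An inequality $f(a)\le g(b)$ that holds on all edges fails on at most one missing edge. Otherwise

$$f(a_i)>g(b_i)\ge f(a_j)>g(b_j)\ge f(a_i).$$

So four inequalities are needed to describe the graph. A SegRay model or a three-dimensional embedding would use only three.

### Example 8: Unit ⊄ 4-DORG

The hexagon is $K_{3,3}$ minus a perfect matching, an induced subgraph of Example 7. So it is in Unit, and so is the disjoint union of five hexagons.

Suppose this union has a 4-DORG model. As in Example 7, each hexagon needs three tests. So one of its sides has vertices $v,v'$ whose half-lines point in opposite directions. They have a common neighbour $w$, and hence $I(v)\cup I(v')=\mathbb R$.

Among the five vertices $w$, two lie on the same side and have half-lines pointing the same way, say $I(w)\subseteq I(\tilde w)$. Then $\tilde w$ covers both neighbours $v,v'$ of $w$ and is covered by one of them. This gives an edge between different hexagons.

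### Example 9: 2-DORG ⊄ Dim₂ and SegRay ⊄ Dim₃

For $d\in\{2,3\}$, let $A=[n]^d$ and $B=[d]\times[n]$, with $a\sim(i,k)$ when $k\le a_i$. This graph is connected. For $d=3$ it has the following SegRay model.

| | $a$ | $(1,k)$ | $(2,k)$ | $(3,k)$ |
|---|---|---|---|---|
| $p$ | $-a_1$ | $0$ | $k$ | $-k$ |
| $I$ | $[-a_3,a_2]$ | $(-\infty,-k]$ | $(-\infty,0]$ | $(-\infty,0]$ |

For $d=2$, omit the last column and replace $-a_3$ by $-\infty$ to get a 2-DORG model.

Suppose that $F$ shows the dimension to be at most $d$. Let $\rho_i(a)$ count the $b\in B$ with $F_i(b)<F_i(a)$. The vector $\rho(a)\in\{0,\dots,dn\}^d$ determines the neighbourhood of $a$, so these $n^d$ vectors are distinct.

The grid $\{0,\dots,dn\}^d$ is covered by at most $d(dn+1)^{d-1}$ lines parallel to $(1,\dots,1)$. For large $n$, two of the vectors lie on one such line. Then $F(a)<F(a')$ in every coordinate for some $a,a'\in A$, a contradiction.

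### Example 10: Hook ⊄ Stick

Take the vertices $0,\dots,49$. The edges are $\{0,49\}$ and the translates by $0,7,\dots,42$ of

$$\{0,3\},\ \{1,3\},\ \{2,3\},\ \{1,6\},\ \{2,5\},\ \{4,5\},\ \{4,6\},\ \{4,7\}.$$

This is a ring of seven hexagons. The first has the two halves $3,1,6,4$ and $3,2,5,4$. Choosing one half of each hexagon gives an induced 36-cycle, which we call a *tour*. The graph is bipartite.

Put $p(v)=v$ and $I(0)=I(49)=[0,49]$. For the other vertices use the translates of

$$I(1)=I(6)=[1,6],\quad I(2)=I(5)=[2,5],\quad I(3)=[0,3],\quad I(4)=[4,7],\quad I(7)=[4,10].$$

The pairs that cover each other are exactly the edges, so this is a Hook model.

Suppose there is a Stick model, with $p$ injective. It is also a Hook model, and $p(a)<p(b)$ for every edge with $a\in A$, $b\in B$. Choose a tour whose points span the longest interval. Let $u$ and $w$ be its leftmost and rightmost vertices.

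*Claim. Along an arc $u=v_0,\dots,v_m=w$ of any tour through $u$ and $w$, we have $p(v_i)<p(v_{i+2})$.*

By maximality, $u$ and $w$ are extreme on that tour too. If the claim fails at $i$, then $p(v_{i+2})$ lies between the points of the two ends of some edge $e$ of $v_0\dots v_i$. The path $v_{i+2}\dots v_m$ ends outside this range, so it leaves the range along an edge $v_jv_{j+1}$. Then $v_j$ covers an end of $e$ and is covered by it. As $i+2\le j<m$, this gives a chord of the tour, a contradiction. The claim follows.

One of the sets $\{1,\dots,13\}$, $\{15,\dots,27\}$, $\{29,\dots,41\}$ avoids $u$ and $w$. Its two hexagons are traversed by the same arc from $u$ to $w$, and are entered five steps apart. So one of them is entered at a vertex $a_0\in A$.

Write its halves as $a_0,b,a,b_0$ and $a_0,b',a',b_0$, with $p(a)<p(a')$. The claim applies to both halves, so

$$p(a_0)<p(a)<p(a')<p(b')<p(b_0).$$

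Since $b'\sim a_0$ and $a\sim b_0$, the vertices $a$ and $b'$ cover each other. But they are not adjacent, a contradiction.

## 7. Completion of the proof

Order the thirteen classes by the containments of Section 3. The least class is $\mathrm{Dim}_2$. For every other class $\mathcal C$, the table lists the maximal classes that are not above $\mathcal C$. In parentheses is the example giving a graph in $\mathcal C$ outside the listed class.

| $\mathcal C$ | Maximal classes not above $\mathcal C$ |
|---|---|
| 2-DORG | Dim₂ (9) |
| 3-DORG | Hook (2) |
| 4-DORG | SegRay (7), Stab (1), Dim₃ (7) |
| Unit | 4-DORG (8), SegRay (7), Stab (1), Dim₃ (7) |
| Stick | Unit (6) |
| Hook | Stick (10), Unit (6) |
| SegRay | Unit (6), Stab (3), Dim₃ (9) |
| Stab | Unit (6), SegRay (7), Dim₃ (7) |
| GIG₃ | Unit (6), SegRay (4), Stab (3) |
| GIG | Unit (6), SegRay (7), Stab (1), Dim₃ (7) |
| Dim₃ | GIG (5) |
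| Dim₄ | GIG (5), Dim₃ (7) |

Hence there are no further containments. The last sentence of the theorem is Example 3. ∎
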